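\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{times}
\def\cR{\mathcal{R}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cO{\mathcal{O}}
\def\dd{\mathrm{d}}
\def\del{\partial}
\def\bg{\bar g}
\def\bn{\bar\nabla}
\def\eps{\varepsilon}
\def\lb{\underline{\ell}}
\DeclareMathOperator{\tr}{tr}

\title[CSC slices with prescribed cuts]{Constant scalar curvature hypersurfaces with prescribed cuts at null-infinity in extended Schwarzschild space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct space-like hypersurfaces of constant negative scalar curvature in the Kruskal space-time without assuming any symmetry. They can be made to end on any two continuous cuts of future null-infinity which are late enough. For smooth cuts of arbitrary shape a sharp threshold in time separates existence from non-existence. We also determine which of the spherically symmetric hypersurfaces form a foliation.
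\end{abstract}

\maketitle

\section{Introduction}

A hyperboloidal hypersurface meets null-infinity in a cut, and the natural boundary value problem for a geometric slicing condition is to prescribe this cut. Here we study this problem for hypersurfaces of constant scalar curvature (CSC) $\cR=-6a^2<0$ in the Kruskal extension of the Schwarzschild space-time.

Pareja and Frauendiener~\cite{PF} classified the spherically symmetric CSC hypersurfaces. Those which join the two future null-infinities form, up to isometries, a family $\Sigma_c$ with $0<c<1+a^2$. They asked whether this family is a foliation. Without symmetry the CSC condition is a fully non-linear equation. In Minkowski space-time it was solved for $C^2$ cuts by Bayard~\cite{Bay} and for much more general asymptotic data by Bayard and Seppi~\cite{BS}. In curved space-times there are the theorem of Gerhardt~\cite{Ger} on closed hypersurfaces, which assumes barriers and a strictly convex function, and recent work on the Dirichlet problem in anti-de Sitter space~\cite{BayAdS}. For the quasi-linear condition of constant mean curvature more is known in the Schwarzschild case. There are spherically symmetric foliations~\cite{MM,Lee}, complete hypersurfaces with a round cut~\cite{AI}, and boosted maximal hypersurfaces~\cite{Cogo}. Tam~\cite{Tam} allows an arbitrary smooth cut, but his hypersurfaces are defined only near null-infinity. We know of no global existence theorem for general cuts in the Kruskal space-time, for either slicing condition.

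We describe a pair of cuts by their retarded times $\varphi=(\varphi_+,\varphi_-)$, two functions on the sphere. We say that $\varphi$ is \emph{spanned} if a smooth CSC slice ends on it (see sect.~\ref{subsec:slices} for the definitions). For each $a>0$ we find numbers $c_*\in(0,1)$ and $\tau_*<0$, determined by explicit integrals, for which the following statements hold.
\begin{enumerate}
\item[(A)] A pair of continuous cuts is spanned if $\min\varphi_++\min\varphi_-\ge2\tau_*$. It is not spanned if $\max\varphi_++\max\varphi_-<2\tau_*$.
\item[(B)] If a smooth pair $\varphi'$ is spanned, then so is every continuous pair $\varphi\ge\varphi'$. For every smooth pair $\varphi$ there is a finite $s_*$ such that $(\varphi_++s,\varphi_-+s)$ is spanned for all $s>s_*$ and for no $s<s_*$.
\item[(C)] A CSC slice which spans smooth cuts is complete, and its sectional curvatures tend to $-a^2$ at infinity.
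\item[(D)] The $\Sigma_c$ with $c\ge c_*$ foliate the whole region between $\Sigma_{c_*}$ and the black hole. Any two of the $\Sigma_c$ with $c\le c_*$ intersect.
\end{enumerate}
By (A), every continuous cut of one null-infinity bounds a global CSC slice, for every $a$. Since $\tau_*\to-\infty$ as $a\to0$, every pair of continuous cuts is spanned when $a$ is small. Statement (D) answers the question in~\cite{PF}.

The plan is as follows. Sect.~\ref{sec:slices} collects general properties of CSC slices. In sect.~\ref{sec:spherical} we compute the lapse of the family $\Sigma_c$ and obtain (D). The main step is in sect.~\ref{sec:limits}, where we show that CSC slices confined between two given ones can neither become null nor develop unbounded curvature. In sect.~\ref{sec:embedding} a degree argument turns this into existence. We end with some remarks on what remains open.

\section{Slices with constant scalar curvature}
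\label{sec:slices}

\subsection{Slices and cuts}
\label{subsec:slices}

We use units with $2m=1$ and put $f=1-1/r$. In the coordinates $U=T-X$, $V=T+X$ the metric is
\[
\bg=-\frac{4e^{-r}}{r}\,\dd U\dd V+r^2\dd\omega^2,\qquad UV=(1-r)e^r .
\]
The retarded times are $u_+=-2\log(-U)$ on $U<0$ and $u_-=-2\log(-V)$ on $V<0$. The reflection $X\mapsto-X$ exchanges them, so we usually treat only $u=u_+$, in terms of which
\[
\bg=-f\,\dd u^2-2\,\dd u\,\dd r+r^2\dd\omega^2 .
\]
The boosts $(u_+,u_-)\mapsto(u_++s,u_--s)$ are isometries.

A \emph{slice} is a connected, smooth, embedded space-like hypersurface $\Sigma$ without boundary such that $\Sigma\cap\{r\le R\}$ is compact for all $R$. Fix a future time-like vector field $Z$, invariant under rotations and the reflection, which equals $\del_{u_\pm}$ for $r\ge3$. Let $t$ be its flow parameter, counted from the Cauchy surface $\cC=\{T=0\}$. The projection of a slice to $\cC$ along $Z$ is a proper local diffeomorphism and $\cC$ is simply connected. Hence every slice is a graph $t=h$ over $\cC$. Causal curves can cross it only upwards, so it is acausal. For $r\ge3$ we have $t=u_\pm+r_*$ with $r_*=r+\log(r-1)$. The slice \emph{spans} $\varphi$ if $u_\pm\to\varphi_\pm(\omega)$ uniformly as $r\to\infty$ in its two ends. All cuts are assumed continuous.

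\subsection{The Hamiltonian constraint}
\label{subsec:constraint}

Let $n$ be the future unit normal, $g$ the induced metric and $K=\bn n$ the extrinsic curvature, with trace $H$ and eigenvalues $\kappa_1\ge\kappa_2\ge\kappa_3$. In vacuum $\cR=-2\sigma_2$, where $2\sigma_2=H^2-|K|^2$. We shall need the more general equation
\begin{equation}\label{eq:main}
\sigma_2=\psi
\end{equation}
with a positive function $\psi$ on space-time. The CSC condition is $\psi=3a^2$.

A hypersurface is \emph{admissible} if $H>|K|$. The admissible $K$ form an open convex cone. Adding a non-negative form preserves this cone and does not decrease $\sigma_2$. We put $F^{ij}=Hg^{ij}-K^{ij}=\del\sigma_2/\del K_{ij}$. For an admissible solution of~\eqref{eq:main} we have, in an eigenframe,
\begin{equation}\label{eq:algebra}
H^2\ge3\psi,\qquad \frac{\psi}{H}\le F^{ii}\le\frac43H,\qquad \sum_iF^{ii}=2H,\qquad \kappa_2>|\kappa_3| .
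\end{equation}
The lower bound on $F^{ii}$ follows from $F^{ii}\ge H-|K|$, and the upper bound from $H^2>\frac12(H-\kappa_i)^2+\kappa_i^2$. The last inequality comes from $F^{11}=\kappa_2+\kappa_3>0$; it is to be read as an equality in the case $\kappa_2=\kappa_3>0$.

If two space-like hypersurfaces touch, then at the point of contact the later one has the larger $K$. Suppose in addition that both are admissible, with $\sigma_2\ge\psi$ on the earlier and $\sigma_2\le\psi$ on the later one. By convexity of the cone, the difference of their heights satisfies a linear elliptic inequality near that point. Hence they coincide near it. We refer to this as the strong maximum principle.

\subsection{The location of the slices}
\label{subsec:location}

On a spherically symmetric space-like hypersurface put $w=n(r)$ and let a dot denote the derivative with respect to radial distance. The eigenvalues of $K$ are $(k,\kappa,\kappa)$ with $\kappa=w/r$. Since $\bg(\bn r,\bn r)=f$, and $\bn^2r=\frac12f'\bg$ on radial planes,
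\begin{equation}\label{eq:radial}
\dot r^2=f+w^2,\qquad \dot w=k\dot r,\qquad \ddot r=kw+\tfrac12f',\qquad \dot u=-\frac1{\dot r+w},
\end{equation}
where the distance increases with $X$. An example is given by the level sets of the Painlev\'e--Gullstrand time
\[
t_P=u+\int_0^r\frac{\dd r'}{1+r'^{-1/2}}
\]
on $U<0$. They have $w=r^{-1/2}$ and $K=r^{-3/2}\,\mathrm{diag}(-\frac12,1,1)$. Note that the trace of this $K$ over every 2-plane is positive.

If $\Sigma$ spans a pair of cuts, then $t_P$ has compact sublevel sets on $\Sigma\cap\{U<0\}$. At its minimum $H>0$. On a CSC slice $H$ cannot vanish, so \emph{a CSC slice which spans a pair of cuts is admissible}.

Moreover, \emph{an admissible slice does not meet the closed black hole region $U\ge0$, $V\ge0$}. Otherwise we push $\Sigma\cap\{r\le3\}$ slightly along $Z$. It stays admissible and enters the open black hole, where $r$ attains a minimum on it. There it touches a cylinder $r=const$ from the past. The cylinder has $\kappa<0$, which contradicts $\kappa_2>0$.

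\section{Spherically symmetric CSC slices}
\label{sec:spherical}

\subsection{The embedding equation}
\label{subsec:embeq}

We first recall the slices of~\cite{PF}. As long as $\kappa>0$, the equation $2k\kappa+\kappa^2=3a^2$ is a regular second order equation for a curve in the $(T,X)$-plane. Let $\Sigma_c$ be the solution which crosses the $T$-axis orthogonally in the white hole, at the radius $r_0\in(0,1)$ with $c=r_0+a^2r_0^3$. It is reflection symmetric and depends smoothly on $c$. By~\eqref{eq:radial}, $rw^2-a^2r^3$ is constant, so that
\[
r\dot r^2=p(r):=r+a^2r^3-c,\qquad rw^2=q(r):=p(r)+1-r ,
\]
and $\ddot r=p'/2r>0$ at the throat. Since $q\ge1-r_0$ for $r\ge r_0$, the solution continues to $r=\infty$ and is a slice. On its right half
\begin{equation}\label{eq:u}
u(r,c)=-r_0-\log(1-r_0)-\int_{r_0}^r\frac{r'\,\dd r'}{p+\sqrt{pq}} .
\end{equation}
Thus $\Sigma_c$ spans the round cuts $\varphi_\pm=\tau(c):=u(\infty,c)$. Looking at the minimum of $r$ we see that every admissible spherically symmetric CSC slice is a boost of some $\Sigma_c$.

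As $c\to0$, dominated convergence shows that $\tau(c)$ tends to a finite value $\tau_0<0$, obtained by putting $c=r_0=0$ in~\eqref{eq:u}. By monotone convergence $\tau_0\to-\infty$ as $a\to0$. At the other end of the range we use $p\ge p'(r_0)(r-r_0)$ and $q\ge1-r_0$ on $[r_0,r_0+1]$, and find
\[
\tau(c)\ge\Bigl(1-\frac1{p'(r_0)}\Bigr)\log\frac1{1-r_0}-C .
\]
Since $p'(1)>1$, we get $\tau(c)\to\infty$ as $c\to1+a^2$.

The function $\min(U,V)$ increases along $Z$, and on $\Sigma_c$ equation~\eqref{eq:u} gives
\begin{equation}\label{eq:late}
-e^{-\tau(c)/2}\le\min(U,V)<0 .
\end{equation}
On a CSC slice which spans a pair of cuts, $\min(U,V)$ has a negative upper bound by sect.~\ref{subsec:location}. Hence \emph{any such slice lies strictly in the past of $\Sigma_c$ when $c$ is close to $1+a^2$}.

\subsection{The lapse}
\label{subsec:lapse}

The following computation is of the kind used for maximal and constant mean curvature slices in~\cite{BM,MM}. From~\eqref{eq:u} we have $\del_r\del_cu=-\frac12rq^{-1/2}p^{-3/2}$. Since $-\bg(\del_u,n)=\dot r$, the lapse of the family on the right half is
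\begin{equation}\label{eq:lapse}
N=\dot r\,\del_cu=\dot r\Bigl(\tau'(c)+\frac12\int_{p(r)}^\infty G\,p^{-3/2}\,\dd p\Bigr),\qquad G=\frac{r}{(1+3a^2r^2)\sqrt q} .
\end{equation}
Let $G_0$ be the value of $G$ at the throat. Then
\[
N=\frac{G_0}{\sqrt r}+\dot r\Bigl(\tau'(c)+\frac12\int_{p(r)}^\infty(G-G_0)\,p^{-3/2}\,\dd p\Bigr).
\]
In particular $N>0$ at the throat. Both $N$ and $r$ are smooth even functions of the distance from the throat, while $\dot r$ has a simple zero. So the bracket tends to zero at the throat, that is,
\begin{equation}\label{eq:tauprime}
\tau'(c)=\frac12\int_0^\infty(G_0-G)\,p^{-3/2}\,\dd p .
\end{equation}

If $c\ge1$ or $3a^2r_0^2\ge1$, then $G$ decreases on $r\ge r_0$, and $\tau'>0$. For small $c$, $G$ increases on an interval $[r_0,r_1]$ with $r_1$ independent of $c$. This interval contributes negatively to~\eqref{eq:tauprime}, and the remaining integral has a negative limit because $G_0\to0$. So $\tau'<0$ for small $c$.

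It remains to study the range $3a^2r_0^2\le1$. Regard $G$ as a function of $(p,c)$. Then
\[
\del_c\log G=\frac{1-3a^2r^2}{r(1+3a^2r^2)^2}+\frac1{2q(1+3a^2r^2)} .
\]
The second term decreases with $r$. The first decreases as long as it is non-negative and stays negative afterwards. Therefore $\del_c\log(G/G_0)<0$ for $p>0$, and by~\eqref{eq:tauprime} the quotient $\tau'/G_0$ is strictly increasing in this range.

We conclude that \emph{$\tau'$ has exactly one zero $c_*$, that $c_*<1$, and that $\tau'$ is negative before and positive after it}. We define
\[
\tau_*=\tau(c_*)=\min\tau<\tau_0 .
\]

\subsection{Discussion of the different cases}
\label{subsec:sphcases}

\subsubsection{The case $c\ge c_*$}
Here~\eqref{eq:lapse} gives $N>0$ everywhere, so the heights $h_c$ satisfy $\del_ch_c>0$. By~\eqref{eq:late} the slices sweep out each integral curve of $Z$ from $\Sigma_{c_*}$ up to the black hole. They form a smooth foliation of this region.

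\subsubsection{The case $c\le c_*$}
If $c_1<c_2\le c_*$, then $\Sigma_{c_1}$ is earlier than $\Sigma_{c_2}$ on the $T$-axis and later at infinity. So the two slices intersect, and (D) is proved. We also see that round cuts $\varphi_\pm=\tau$ with $\tau_*<\tau<\tau_0$ are spanned by exactly two spherically symmetric CSC slices.

\section{Limits of CSC slices}
\label{sec:limits}

From now on we assume no symmetry. In the first two subsections $\Sigma$ is an admissible solution of~\eqref{eq:main} in an arbitrary Lorentzian 4-manifold, and $\eta$ is a smooth function for which $\Sigma\cap\{\eta\ge0\}$ is compact and does not meet $\del\Sigma$. We assume that this set lies in a fixed compact region. Constants $C$ depend on bounds for $\bg^{\pm1}$, $\eta$, $\psi^{\pm1}$ and finitely many of their derivatives there, but not on $\Sigma$. We work in an orthonormal eigenframe $e_i$ of $K$, denote derivatives on $\Sigma$ by indices, and put
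\[
L=F^{ij}\nabla_i\nabla_j,\qquad Q=\sum F^{ii}\kappa_i^2,\qquad B=\bn^2\eta,\qquad v=n(\eta).
\]
Then $\eta_{ij}=B_{ij}+vK_{ij}$, and so
\begin{equation}\label{eq:Leta}
L\eta=\sum F^{ii}B_{ii}+2\psi v .
\end{equation}

\subsection{The tilt}
\label{subsec:tilt}

Let $\eta$ have time-like gradient and increase to the future. Then $v$ measures the tilt of $\Sigma$ against the level sets of $\eta$, and our constants also depend on a positive lower bound for $-\bg(\bn\eta,\bn\eta)$. We adapt the arguments of Bartnik~\cite{Bar84} and Bayard~\cite{Bay}.

We have $\nabla\eta=\bn\eta+vn$ and $v^2=|\nabla\eta|^2-\bg(\bn\eta,\bn\eta)$. In a fixed Riemannian norm $|n|\le Cv$ and $|e_i|\le C(1+|\eta_i|)$. Also $|n\wedge e_i|\le Cv$, because a boost with Lorentz factor $v$ acts on bivectors with norm $\cO(v)$. Differentiating $v_i=K_{ij}\eta_j+B(n,e_i)$ and using the Codazzi equation gives
\begin{multline*}
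Lv=vQ+g(\nabla\psi,\nabla\eta)+2\psi B(n,n)\\
+\sum F^{ii}\bigl(2\kappa_iB_{ii}+(\bn_{e_i}B)(n,e_i)\pm\bar R(\nabla\eta,e_i,e_i,n)\bigr),
\end{multline*}
where the sign depends on conventions. The curvature component is $\cO(v^3)$, by the formula for $\nabla\eta$ and the bound on $n\wedge e_i$. With Cauchy's inequality and~\eqref{eq:Leta} we obtain
\[
\frac{Lv}{v}\ge\frac78Q-CHv^2,\qquad L\eta\ge-CHv^2 .
\]

Consider a positive maximum of $\eta^\beta v$, with $\beta\ge8$, and put $\alpha=\beta/\eta$. Choosing $\beta$ large makes $\alpha$ as large as we wish. At the maximum $v_i=-\alpha v\eta_i$, and
\begin{equation}\label{eq:tiltmax}
0\ge\frac78Q-\frac98\alpha^2\sum F^{ii}\eta_i^2-C(1+\alpha)Hv^2 .
\end{equation}
The first condition reads $(\kappa_i+\alpha v)\eta_i=-B(n,e_i)$. If $|\eta_i|>1$, it implies $|\kappa_i+\alpha v|\le Cv$, so $\kappa_i<0$ and $i=3$. If no such index exists, then $v\le C$. Otherwise~\eqref{eq:algebra} gives
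\[
Q\ge2H\kappa_3^2\ge2H(\alpha-C)^2v^2,\qquad \sum F^{ii}\eta_i^2\le H\bigl(2+\tfrac43v^2\bigr).
\]
For large $\alpha$, \eqref{eq:tiltmax} then yields $\frac18\alpha^2v^2\le\frac94\alpha^2$. In both cases
\begin{equation}\label{eq:tilt}
\eta^\beta v\le C\quad\text{on }\Sigma\cap\{\eta\ge0\}.
\end{equation}

\subsection{The extrinsic curvature}
\label{subsec:curv}

Now suppose that the tilt is bounded on $\Sigma\cap\{\eta\ge0\}$. The gradient of $\eta$ may be arbitrary, but we require
\begin{equation}\label{eq:2convex}
\tr_PB\ge c_0>0\quad\text{for all 2-planes $P$ tangent to $\Sigma\cap\{\eta\ge0\}$}.
\end{equation}
Constants may depend on $c_0$ and the tilt. The estimate is of Pogorelov type, as in~\cite{Urb,SUW}, and~\eqref{eq:2convex} takes the place of the usual convexity assumption.

As in~\cite{CY}, we apply the Laplacian to $H^2-|K|^2=2\psi$. Simons' identity
$\Delta K_{ij}=H_{ij}+|K|^2K_{ij}-H(K^2)_{ij}+\cO(H)$, together with $Q=H|K|^2-\tr K^3$, gives
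\[
LH\ge|\nabla K|^2-|\nabla H|^2+HQ-CH^2 .
\]
At a positive maximum of $\eta^\beta H$, with $\beta\ge10$, we have $H_i/H=-\beta\eta_i/\eta$ and
\begin{equation}\label{eq:curvmax}
0\ge\frac{|\nabla K|^2-|\nabla H|^2}{H}-\frac{11}{10}\sum F^{ii}\frac{H_i^2}{H^2}+Q-CH+\frac\beta\eta L\eta .
\end{equation}
Fix $\delta\le1/10$, small compared with $c_0$. There are two cases.

If $\kappa_2\ge\delta H$, then $Q\ge F^{22}\kappa_2^2\ge\delta^2H^3/4$, because $\kappa_2\le H/\sqrt2$. All other terms in~\eqref{eq:curvmax} are bounded below by $-C\beta^2H/\eta^2$. So $\eta H$ is bounded.

If $\kappa_2<\delta H$, then $F^{11}\le2\delta H$, while $F^{22}$ and $F^{33}$ differ from $H$ by at most $\delta H$. By~\eqref{eq:Leta} and~\eqref{eq:2convex}, $L\eta\ge c_0H/2-C$. For fixed $i$ put $x_j=\nabla_iK_{jj}$. The differentiated equation is $HH_i=\sum\kappa_jx_j+\psi_i$. For $i=1$ we use $|K|<H$ to get
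\[
x_1^2+x_2^2+x_3^2\ge H_1^2-C|H_1|/H .
\]
For $i=2,3$ we have $|H_i|\le|x_1|+\delta|x_2|+\delta|x_3|+C/H$. In addition $|\nabla K|^2$ contains the term $2(\nabla_1K_{1i})^2$, which is at least $\frac32x_1^2-C$ by the Codazzi equation. Since $\frac25+2\delta^2\le\frac49$, the Cauchy--Schwarz inequality gives
\[
\tfrac52x_1^2+x_2^2+x_3^2\ge\tfrac94H_i^2-C|H_i|/H .
\]
Summing over $i$,
\[
|\nabla K|^2-|\nabla H|^2\ge\tfrac54(H_2^2+H_3^2)-C-C|\nabla H|/H .
\]
This absorbs the terms $i=2,3$ of the sum in~\eqref{eq:curvmax}. For $i=1$ we use $F^{11}\le4Q/H^2$, and we are left with
\[
0\ge Q\Bigl(1-\frac{C\beta^2}{\eta^2H^2}\Bigr)+\frac\beta\eta\Bigl(\frac{c_0}2H-C\Bigr)-CH .
\]
Here $C$ does not depend on $\beta$. Fixing $\beta$ large, we again obtain a bound for $\eta H$. Hence
\begin{equation}\label{eq:curv}
\eta^\beta|K|\le\eta^\beta H\le C\quad\text{on }\Sigma\cap\{\eta\ge0\}.
\end{equation}

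Where the tilt and $H$ are bounded, the equation $\sqrt{\sigma_2}=\sqrt\psi$ for the height is uniformly elliptic by~\eqref{eq:algebra}, and it is concave in the second derivatives. The interior Evans--Krylov and Schauder estimates~\cite[Chs.~6, 17]{GT} then bound all higher derivatives.

\subsection{Almost null hypersurfaces}
\label{subsec:almostnull}

Let $S$ be an optical function, so that $\ell=-\bn S$ is future null and $\bn^2S(\ell,\cdot)=0$. Let $\zeta$ be a function with $\nu:=\ell(\zeta)>0$. We shall use the level sets of $S+\eps\zeta$, $\eps>0$, as barriers.

Choose an orthonormal basis $e_A$, $A=1,2$, of $\ker\dd S\cap\ker\dd\zeta$. The null second fundamental form is $\chi_{AB}=-\bn^2S(e_A,e_B)$, and its trace is the expansion $\theta$. Write $-\bn\zeta=\lb+\mu\ell$ with $\lb$ null, so that $\bg(\ell,\lb)=-\nu$ and $\bg(\bn\zeta,\bn\zeta)=-2\mu\nu$. Where $\alpha:=1+\eps\mu>0$ the level sets are space-like. With $W^2=2\eps\nu\alpha$, their unit normal is $(\alpha\ell+\eps\lb)/W$, and $e_3=(\alpha\ell-\eps\lb)/W$ completes the tangent frame. From $WK=-\bn^2(S+\eps\zeta)$ we find
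\begin{equation}\label{eq:almostnull}
\begin{aligned}
WK_{AB}&=\chi_{AB}-\eps\bn^2\zeta(e_A,e_B),\\
WK_{A3}&=\frac\eps W\bigl(\bn^2S(e_A,\lb)-\bn^2\zeta(e_A,\alpha\ell-\eps\lb)\bigr),\\
WK_{33}&=-\frac1{2\nu\alpha}\bigl(\eps\bn^2S(\lb,\lb)+\bn^2\zeta(\alpha\ell-\eps\lb,\alpha\ell-\eps\lb)\bigr).
\end{aligned}
\end{equation}

\subsection{Absence of light rays}
\label{subsec:rays}

We return to the Kruskal space-time. By a \emph{slab} we mean the closed region between two disjoint CSC slices which span pairs of cuts. Let $\Sigma_j$ be admissible slices in a fixed slab with $\sigma_2=\psi_j$, where $\psi_j\to\psi>0$ locally smoothly. Achronal graphs are locally uniformly Lipschitz, so a subsequence converges locally uniformly to an achronal graph $\Sigma$. We want to show that the convergence is smooth. As for the mean curvature equation~\cite{Bar88}, the obstacle is that $\Sigma$ might contain null geodesics.

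Two causally related points of $\Sigma$ are joined by a null geodesic in $\Sigma$, and $\Sigma$ contains no broken null geodesic. Suppose $z\in\Sigma$ satisfies $J^+(z)\cap\Sigma=\{z\}$. Take a small closed ball about $z$ in a convex normal neighbourhood. If $z'\in I^-(z)$ is close to $z$, then $J^+(z')\cap\Sigma$ misses the boundary of the ball. So for large $j$ we can apply~\eqref{eq:tilt} to $\Sigma_j$ with $\eta=d(z',\cdot)-\frac12d(z',z)$, where $d$ is the local Lorentzian distance. Thus the $\Sigma_j$ have uniformly bounded tilt near $z$, and $\Sigma$ contains no null segment near $z$.

It follows that a maximal null segment $\gamma\subset\Sigma$ has no future end point. It therefore leaves every compact set, so $r$ is unbounded on it and it is future complete. On the other hand, $T$ has compact sublevel sets in the slab, so $\gamma$ has a past end point $z_0=\gamma(0)$. We show that this is impossible.

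\subsubsection{The end point}
Suppose there is an optical function $S$ near $z_0$, with $S(z_0)=0$ and $\ell$ tangent to $\gamma$, such that near $z_0$
\begin{equation}\label{eq:support}
S>0\ \text{ on }\Sigma\setminus\gamma,\qquad |\chi|^2\le C\theta .
\end{equation}
Fix a covector $\dd\zeta(z_0)$ with $\nu=1$. For a large number $\Lambda$ choose $\zeta$ such that, at $z_0$,
\[
\zeta=0,\quad \bn^2\zeta(e_A,e_B)=-\delta_{AB},\quad\bn^2\zeta(e_A,\ell)=0,\quad\bn^2\zeta(\ell,\ell)=-2\Lambda .
\]
On a small closed ball about $z_0$ and for all small $\eps$, \eqref{eq:almostnull} gives $W^2\le3\eps$ and
\begin{gather*}
WK_{33}\ge\Lambda/2,\qquad W(K_{11}+K_{22})\ge\theta+\eps,\\
W^2\Bigl(\sum K_{AB}^2+\sum K_{A3}^2\Bigr)\le C(\theta+\eps),
\end{gather*}
with $C$ independent of $\Lambda$. Hence $W^2\sigma_2\ge(\Lambda/2-C)(\theta+\eps)$. The level sets of $S+\eps\zeta$ are therefore admissible, with $\sigma_2\ge\Lambda/12$.

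Since $z_0$ is the past end point, $\zeta>0$ at all other points of $\gamma$ in the ball. By~\eqref{eq:support} we can fix $\eps$ so small that $S+\eps\zeta>0$ where $\Sigma$ meets the boundary of the ball. At $z_0$ this function vanishes. So for large $j$ its restriction to $\Sigma_j$ has an interior minimum. There $\Sigma_j$ touches a level set from the future, and $\psi_j\ge\Lambda/12$. For large $\Lambda$ this is a contradiction.

It remains to find $S$. Along a null geodesic with angular momentum $b$ we have, in a parallel frame, the optical equation
\begin{equation}\label{eq:riccati}
\chi'=-\chi^2-\frac{3|b|^2}{2r^5}\,\mathrm{diag}(1,-1).
\end{equation}
Indeed, the tidal matrix is trace-free, and its eigenvalue normal to the orbital plane can be read off from the rotational Jacobi field $r\sin\phi$. Suppose $\chi$ is regular for affine parameters in $[0,\lambda)$, where $1<\lambda\le\infty$, and put $J=\int_0^1|\chi|^2$. Then
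\begin{equation}\label{eq:J}
\theta(0)\ge J-\frac2{\lambda-1},\qquad |b|^2\le C(J+\sqrt J),\qquad|\chi(0)|\le C(J+\sqrt J),
\end{equation}
where $C$ depends only on positive bounds for $r$ on $[0,1]$. For the first inequality note that $\theta'=-|\chi|^2\le-\theta^2/2$ forces $\theta(1)\ge-2/(\lambda-1)$. The second follows on integrating~\eqref{eq:riccati} against a fixed bump function on $(0,1)$. For the third we integrate~\eqref{eq:riccati} from $0$ to a point where $|\chi|^2\le J$, and use the second.

\subsubsection{Non-radial rays}
Here we use past light cones as supports, as in Galloway's null splitting theorem~\cite{Gal}. Since $\gamma$ is achronal and continues beyond $\gamma(\lambda)$, no point of $\gamma([0,\lambda))$ is conjugate to $\gamma(\lambda)$ \cite[Prop.~4.5.12]{HE}. The past light cones of the points of a time-like curve through $\gamma(\lambda)$ therefore define a smooth optical function $S$ near $z_0$, with $S(z_0)=0$.

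Points with $S<0$ lie in $I^-(\gamma)$. So do points with $S=0$ which are not on the geodesic containing $\gamma$, since they are joined to $\gamma(\lambda+1)$ by a broken null geodesic. This gives the first part of~\eqref{eq:support}. As $b\ne0$, \eqref{eq:J} bounds $J$ from below independently of $\lambda$. For large $\lambda$ we get $\theta(z_0)>0$, and the second part follows by continuity. So $\Sigma$ contains no non-radial null segment.

\subsubsection{Radial rays}
Up to reflection, $\gamma$ is given by $u=u_0$, $y=0$, where $y\in\mathbb R^2$ are normal coordinates on the sphere. Light cones now have $\theta<0$ on $\gamma$, so we move the vertex to null-infinity. For $r>r(z_0)/2$ and small $b\in\mathbb R^2$ put
\[
I(r,b)=\int_r^\infty\frac{|b|^2\,\dd r'}{r'^2\,(1+D(r'))},\qquad D=\sqrt{1-|b|^2f/r^2}.
\]
We have $\del_bI=b\int_r^\infty\dd r'/(r'^2D)$ and $\del_b^2I=r^{-1}(\mathrm{Id}+\cO(|b|^2))$. So $y=\del_bI(r,b)$ can be solved smoothly for $b$, and we define
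\[
S=u-u_0+b\cdot y-I(r,b).
\]
Then $\dd S=\dd u-I_r\dd r+b\cdot\dd y$. Since $b$ is parallel to $y$, the square of this covector is $2I_r+fI_r^2+|b|^2/r^2=0$. Its generators satisfy $r'=D$ and $y'=-b/r^2$, so $b$ is constant on them. They stay in the domain of $S$ and run to $r=\infty$, with $|y|\le C/r$ and $u\to u_0+S$.

Far out on a generator with $S<0$ we have $u\le u_0-\delta$ for some $\delta>0$. The coordinate segment from $(u,r,y)$ to $(u_0,2r,0)\in\gamma$ has squared speed at most $-2\delta r+C$, so it is time-like for large $r$. Hence $\{S<0\}\subset I^-(\gamma)$, and $S\ge0$ on $\Sigma$. If $S=0$ at $z\in\Sigma$, the generator issuing from $z$ lies both in $J^+(\Sigma)$ and in the closure of $I^-(\Sigma)$. So it lies in $\Sigma$. By the previous case it is radial, which means $b=y=0$ and $z\in\gamma$.

Finally, \eqref{eq:J} applies with $\lambda=\infty$ to all generators starting near $z_0$. It gives $J\le\theta$, and then $|\chi|^2\le C\theta$ because $\theta$ is locally bounded. So~\eqref{eq:support} holds, and radial rays are excluded as well.

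\subsubsection{Smooth convergence}
We now know that $J^+(z)\cap\Sigma=\{z\}$ for all $z\in\Sigma$. The tilt of the $\Sigma_j$ is therefore bounded on compact sets. On $U<0$ take
\[
\eta=e^{-\lambda t_P}-e^{-\lambda t_1}.
\]
The part of the slab where $\eta\ge0$ is compact and independent of $\lambda$, so the 2-planes tangent to the $\Sigma_j$ there lie in a compact set of space-like planes. For such a plane
\[
\tr_P\bn^2\eta=\lambda e^{-\lambda t_P}\bigl(\lambda\,|\dd t_P|_P^2-\tr_P\bn^2t_P\bigr).
\]
If $\dd t_P$ vanishes on $P$, the bracket is at least $\frac12r^{-3/2}$ by sect.~\ref{subsec:location}. By compactness~\eqref{eq:2convex} holds for large $\lambda$, and~\eqref{eq:curv} applies. The number $t_1$ is arbitrary, the same argument works on $V<0$, and these two regions cover the slab.

We have shown that \emph{a subsequence of the $\Sigma_j$ converges locally smoothly to an admissible slice with $\sigma_2=\psi$}.

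\subsection{Behaviour at null-infinity}
\label{subsec:scri}

Put $x=1/r$ and
\[
\hat g=x^2\bg=-x^2f\,\dd u^2+2\,\dd u\,\dd x+\dd\omega^2 .
\]
For a smooth cut $\varphi$ the non-characteristic problem
\[
2\Phi_x=|\dd_\omega\Phi|^2+x^2f\Phi_x^2,\qquad\Phi(0,\cdot)=\varphi,
\]
has a smooth solution for small $x\ge0$, which depends smoothly on parameters in $\varphi$. The function $S=u-\Phi(x,\omega)$ is optical.

\subsubsection{Barriers}
We use the level sets of $S-\eps x$. To first order in $x$ they are the hypersurfaces used in~\cite{AI,Tam}, but we need them uniformly as $\eps\to0$. Apply sect.~\ref{subsec:almostnull} to $\hat g$ with $\zeta=-x$. Then $\nu=1+\cO(x^2)$, $\mu=\cO(x^2)$ and $\hat\nabla^2x=\cO(x)$. Fix $M$, and let $x$ be small with $\eps x\le M$. Then~\eqref{eq:almostnull} gives $W\hat K=\cO(1+\eps)$. The physical principal curvatures are $\kappa_i=x\hat\kappa_i-\hat n(x)$, and $-W\hat n(x)=\nu(1+2\eps\mu)$. Hence
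\begin{equation}\label{eq:barrier}
\sqrt{2\eps}\,\kappa_i=1+\cO\bigl(x(1+\eps)\bigr).
\end{equation}

Let $\Sigma$ be an admissible slice with $\sigma_2=3a^2$ and $S\le M$ for $r\ge R_0$, whose cut is nowhere later than $\varphi$. Choose $x_0$ small and $E=M/x_0$. By~\eqref{eq:barrier} the level sets of $S-Ex$ have $H<3a$ on $x\le x_0$, whereas $H\ge3a$ on $\Sigma$. So $S-Ex$ has no interior maximum on $\Sigma\cap\{x\le x_0\}$, and
\begin{equation}\label{eq:upper}
S\le Ex\quad\text{on }\Sigma\cap\{x\le x_0\}.
\end{equation}

Suppose now that the cut of $\Sigma$ equals $\varphi$. A generator of $S$ through a point of $\Sigma$ passes into the future of $\Sigma$, and $\dd S$ is invariant under translations in $u$. So $S|_\Sigma$ strictly decreases along the projections of the generators to the $(x,\omega)$-space. Its limit at $x=0$ is zero. The same argument applies to the optical function $u$. Thus, near infinity,
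\begin{equation}\label{eq:lower}
S>0\quad\text{and}\quad u>\varphi\quad\text{on }\Sigma .
\end{equation}
The second inequality holds for all $r\ge3$ and needs only a continuous cut. Now take $\eps$ so small that $S\ge\eps x$ on $\Sigma\cap\{x=x_0\}$ and that~\eqref{eq:barrier} gives $\kappa_i>a$ on $x\le x_0$. Then $S-\eps x$ has no interior minimum on $\Sigma\cap\{x\le x_0\}$. For $Y=S/x$ we obtain
\begin{equation}\label{eq:pinch}
\eps\le Y\le E\quad\text{on }\Sigma\cap\{x\le x_0\}.
\end{equation}

\subsubsection{Rescaled charts}
For large $R$ and $\omega_0\in S^2$ introduce coordinates by
\begin{equation}\label{eq:charts}
r=R\rho,\qquad\omega=\exp_{\omega_0}(y/R),\qquad u=\varphi(\omega_0)+\xi/R,
\end{equation}
with $\frac12<\rho<2$ and $|y|<1$. Up to errors which are $\cO(1/R)$ with all derivatives,
\[
\bg=-2\,\dd\xi\,\dd\rho+\rho^2|\dd y|^2,\qquad
2Y=2\rho\bigl(\xi+\tfrac12\rho|y|^2\bigr)-|\rho y+\dd\varphi(\omega_0)|^2 .
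\]
The limit metric is flat, with inertial null coordinates $\rho$, $\xi+\frac12\rho|y|^2$ and transverse coordinates $\rho y$. In the limit the level sets of $Y$ are thus hyperboloids, with
\begin{equation}\label{eq:model}
K=(2Y)^{-1/2}g,\qquad\sigma_2=\frac3{2Y}.
\end{equation}
The CSC condition singles out the value $Y_0=1/(2a^2)$.

\subsubsection{Uniform asymptotics}
Let $\Sigma_j$ be admissible slices which converge locally smoothly to a slice $\Sigma$. Assume that for $r\ge R_0$ they satisfy $\sigma_2=3a^2$ and have uniformly bounded $u$, and that they span smooth cuts $\varphi_j\to\varphi$ in $C^\infty$. Let $Y_j$ be the function $Y$ of the cut $\varphi_j$, restricted to $\Sigma_j$.

The bound~\eqref{eq:upper} is uniform in $j$. Together with~\eqref{eq:lower} it shows that $\Sigma$ spans $\varphi$. Then~\eqref{eq:lower} holds for $\Sigma$ too, and so the number $\eps$ in~\eqref{eq:pinch} can be chosen independently of $j$.

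Suppose that $Y_j\ge Y_0+\delta$ at a point with very large $r=R$, for some $j$. For small $\gamma>0$ the function
\[
Y_j-\gamma\sqrt{1+\log^2(r/R)}
\]
has its maximum at a point where $|\log(r/R)|\le1+E/\gamma$ and $Y_j\ge Y_0+\delta$. In the chart centred there, $\Sigma_j$ is touched from the future by a graph which is within $\cO(\gamma)+\cO(1/r)$, in $C^2$, of a hyperboloid with $Y_0+\delta\le Y\le E$. If first $\gamma$ is small and then $R$ is large, \eqref{eq:model} gives $H<3a$ on $\Sigma_j$, which is impossible. In the same way, a minimum of $Y_j+\gamma\sqrt{1+\log^2(r/R)}$ with $Y_j\le Y_0-\delta$ would give $\sigma_2>3a^2$. Hence $Y_j\to Y_0$ as $r\to\infty$, uniformly in $j$.

In any sequence of charts with $R\to\infty$ the slices therefore converge uniformly to a hyperboloid, after passing to a subsequence. Choose inertial coordinates $(x^0,\vec x)$ in which a given point of the hyperboloid is the origin and $x^0=\frac a2|\vec x|^2+\cO(|\vec x|^4)$ on it. Near this point we apply~\eqref{eq:tilt} with $\eta=\delta+x^0-a|\vec x|^2$, and then~\eqref{eq:curv} with $\eta=\delta'-x^0+\frac a4|\vec x|^2$, where $0<\delta'\ll\delta\ll1$. This makes the convergence smooth.

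We conclude that \emph{$\Sigma$ spans $\varphi$, and $Y_j-Y_0\to0$ with all derivatives in the charts~\eqref{eq:charts} as $R\to\infty$, uniformly in $j$}.

This applies in particular to a single CSC slice with smooth cuts. On it
\[
u=\varphi+\frac{a^{-2}+|\dd\varphi|^2}{2r}+o(1/r),\qquad K-ag\to0 .
\]
Its metric is uniformly equivalent to $r^{-2}\dd r^2+r^2\dd\omega^2$ in the ends, and its sectional curvatures tend to those of the hyperboloid. This proves (C).

\section{Embedding CSC slices with prescribed cuts}
\label{sec:embedding}

Let $\Sigma'$ be a CSC slice with height $h'$ which spans a smooth pair $\varphi'$, and let $\varphi>\varphi'$ be smooth. By sect.~\ref{subsec:embeq} there is a $\Sigma_{c_1}$ strictly in the future of $\Sigma'$ with $\tau(c_1)>\max\varphi_\pm$. We look for a CSC slice spanning $\varphi$ in the slab between $\Sigma'$ and $\Sigma_{c_1}$. Since solutions need not be unique, we deform the problem to one with a single solution and count modulo two.

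\subsection{Deforming the equation}
\label{subsec:deform}

Let $\Theta_0=t-h'$. For $r\ge3$ its level sets are isometric copies of $\Sigma'$. Hence we can choose $\eps>0$, with $\varphi'+\eps<\varphi$, such that the level sets with $0\le\Theta_0\le3\eps$ are admissible slices in the past of $\Sigma_{c_1}$. Later level sets may fail to be space-like, so we put
\[
\Theta=\Theta_0+\Lambda\,\phi_1(\Theta_0)\,\phi_2(T).
\]
Here $\phi_1$ and $\phi_2$ are smooth and non-decreasing. The function $\phi_1$ is $0$ below $2\eps$ and $1$ above $3\eps$. The function $\phi_2$ is positive and constant for large $T$, and $\phi_2'(T)>0$ on the part $r\le3$ of the slab. Wherever $\Theta_0$ has time-like gradient, so has $\Theta$. The rest of the slab lies in the compact set $\{r\le3,\ \Theta_0\ge3\eps\}$, and there the gradient of $\Theta$ is time-like for large $\Lambda$.

Let $\varsigma$ be the function $\sigma_2$ of the level sets of $\Theta$. It is positive for $\Theta\le2\eps$, and it equals $3a^2$ on $\Sigma'$ and outside a compact part of the slab. We add to it a non-negative function of compact support and obtain a function $\psi_0>0$ with
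\[
\psi_0\ge\varsigma,\qquad\psi_0=\varsigma\ \text{ for }\Theta\le\tfrac32\eps,\qquad\psi_0\ge3a^2\ \text{ for }\Theta\ge2\eps .
\]
For $0\le s\le1$ we seek admissible slices in the slab which satisfy
\begin{equation}\label{eq:homotopy}
\sigma_2=\psi_s:=(1-s)\psi_0+3sa^2\quad\text{and span}\quad\varphi_s:=(1-s)(\varphi'+\eps)+s\varphi .
\end{equation}
We have $\psi_s=3a^2$ on $\Sigma'$ and $\psi_s\ge3a^2$ on $\Sigma_{c_1}$. By the strong maximum principle no solution touches the boundary of the slab.

For $s=0$ the slice $\Theta=\eps$ is a solution, and it is the only one. Indeed, on any solution $\Theta\to\eps$ at infinity. If $\Theta$ had a maximum larger than $\eps$, the level set touching there would be admissible near the points of contact, with $\sigma_2\le\psi_0$. The contact set would then be open and compact, which is impossible. A minimum smaller than $\eps$ is excluded in the same way.

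\subsection{Solving the equation}
\label{subsec:degree}

Cover the ends of $\cC$ by the charts $(\rho,y)$ of~\eqref{eq:charts}, and the rest by finitely many charts. Fix $0<\alpha<1$. Let $\mathcal X$ and $\mathcal Y$ be the Banach spaces of functions whose $C^{2,\alpha}$ and $C^{0,\alpha}$ norms in these charts, respectively, are bounded and tend to zero at infinity. Choose a smooth family $h_s$ which equals $r_*+\Phi_s+Y_0/r$ for large $r$, where $\Phi_s$ belongs to the cut $\varphi_s$. We write
\[
h=h_s+w/r,\qquad w\in\mathcal X,
\]
so that $w=Y-Y_0$ in the ends. The pairs $(s,w)$ for which the graph of $h$ is admissible and lies in the interior of the slab form an open subset of $[0,1]\times\mathcal X$. On it we define $\cF(s,w)=\sigma_2-\psi_s$, evaluated on the graph. The expansions in the charts~\eqref{eq:charts} are uniform, also after differentiation in $s$. So by~\eqref{eq:model} $\cF$ is a smooth map into $\mathcal Y$. Its zeros are smooth solutions of~\eqref{eq:homotopy}, by elliptic regularity. It has three further properties.
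\begin{enumerate}
\item \emph{The zero set is compact.} Given a sequence of zeros, sect.~\ref{subsec:rays} provides a subsequence which converges locally smoothly. By sect.~\ref{subsec:scri} it converges in $\mathcal X$. The limit solves~\eqref{eq:homotopy}, so it lies in the interior of the slab.
\item \emph{The linearisation $D_w\cF$ is Fredholm of index zero.} It is uniformly elliptic in the charts, with bounded H\"older coefficients. By~\eqref{eq:model} its coefficient of order zero tends to $-6a^4$. Subtracting a potential of compact support, which is a compact perturbation, makes this coefficient uniformly negative. The resulting operator is an isomorphism $\mathcal X\to\mathcal Y$. It is injective by the maximum principle. To invert it we solve Dirichlet problems on an exhaustion of $\cC$. Schauder estimates give convergence, and the barriers $\delta+C_\delta r^{-\gamma}$, with a fixed small $\gamma>0$ and arbitrary $\delta>0$, give decay.
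\item \emph{At $s=0$ there is exactly one zero, and $D_w\cF$ is invertible there.} The solution $h'+\eps$ corresponds to an element of $\mathcal X$, by sect.~\ref{subsec:scri} applied to $\Sigma'$. Its neighbouring level sets also satisfy $\sigma_2=\psi_0$, so the linearisation with respect to $h$ has no term of order zero. An element $w/r$ of its kernel tends to zero, and it vanishes by the maximum principle.
\end{enumerate}

Smale's degree modulo two~\cite{Smale} now gives a zero at $s=1$. We recall the argument. By (1) and (2) there is a finite-dimensional subspace $\mathcal E\subset\mathcal Y$ with $D_w\cF(\mathcal X)+\mathcal E=\mathcal Y$ at all zeros. Near the zero set $\cF^{-1}(\mathcal E)$ is a manifold of dimension $\dim\mathcal E+1$, with boundary at $s=0$ and $s=1$. Restrict $\cF$ to a relatively compact neighbourhood of the zero set in this manifold. The preimage of a sufficiently small regular value is a compact 1-manifold. By (3) it has exactly one boundary point at $s=0$, so it has another at $s=1$. Letting the regular value tend to zero, we obtain a CSC slice which spans $\varphi$.

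\subsection{Discussion of the different cases}
\label{subsec:cases}

\subsubsection{Continuous cuts}
Let $\Sigma'$ and $\varphi'$ be as above, and let $\varphi\ge\varphi'$ be continuous. Choose smooth pairs $\varphi_j>\varphi$ which converge uniformly to $\varphi$. They are spanned by CSC slices $\Sigma_j$ in one fixed slab. By sect.~\ref{subsec:rays} a subsequence converges to a smooth CSC slice $\Sigma$. By~\eqref{eq:lower} we have $u\ge\varphi$ in its ends. For any smooth $\tilde\varphi>\varphi$, the bound~\eqref{eq:upper} for the cut $\tilde\varphi$ holds uniformly on the $\Sigma_j$ with large $j$, and hence on $\Sigma$. So $\Sigma$ spans $\varphi$. This is the first part of (B).

\subsubsection{The case $\min\varphi_++\min\varphi_-\ge2\tau_*$}
After a boost we have $\varphi_\pm\ge\tau_*$. We take $\Sigma'=\Sigma_{c_*}$ and conclude that $\varphi$ is spanned.

\subsubsection{The case $\max\varphi_++\max\varphi_-<2\tau_*$}
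After a boost we have $\varphi_\pm<\tau_*$. Suppose a CSC slice $\Sigma$ spans $\varphi$, and consider the set of those $c\in(0,1+a^2)$ for which $\Sigma$ lies strictly in the past of $\Sigma_c$. It is non-empty by sect.~\ref{subsec:embeq}. It is open, because $\tau(c)>\max\varphi_\pm$ and $h_c$ depends continuously on $c$ in the uniform norm. It is closed by the strong maximum principle. So it is the whole interval. But as $c\to0$ the throat of $\Sigma_c$ runs down the $T$-axis into the singularity, while $\Sigma\cap\{X=0\}$ is compact and non-empty. This contradiction completes the proof of (A).

\subsubsection{Smooth cuts of a given shape}
Consider the set of $s$ for which $(\varphi_++s,\varphi_-+s)$ is spanned. By the first part of (B) it contains, with any number, all larger ones. By (A) it is non-empty and bounded below. Its infimum $s_*$ is the threshold in (B), and
\[
\tau_*-\tfrac12(\max\varphi_++\max\varphi_-)\le s_*\le\tau_*-\tfrac12(\min\varphi_++\min\varphi_-).
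\]

\section{Discussion}
\label{sec:disc}

The spherically symmetric slices of~\cite{PF} which join the two null-infinities belong to a much larger class, in which both cuts are free functions. The shape of the cuts is no obstruction to existence, but their position in time is. This differs from Minkowski space-time, where every $C^2$ cut bounds exactly one CSC hypersurface~\cite{Bay}. The situation is closer to that of a soap film between two rings. Beyond a critical position there is no solution, and for round cuts just short of it there are at least two.

The statements are sharp in the sense that the constant $\tau_*$ in (A) cannot be improved in either direction, and that (B) decides existence for all time translates of a smooth pair except one. We have not decided whether the pair with $s=s_*$ is spanned when the cuts are not round. Nor have we shown that slices with merely continuous cuts are complete. Finally, it would be useful for the hyperboloidal initial value problem to know whether the slices with late cuts of a fixed shape can be chosen to form a foliation, as they do in the round case.

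\end{document}
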